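\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,hmargin=1.2in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Berg}{\operatorname{Berg}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\Mat}{\mathrm{M}}
\newcommand{\W}{\mathcal{W}}
\renewcommand{\phi}{\varphi}

\title[Trivial Chern class and fixed sets]{Toric vector bundles with trivial Chern class and fixed sets of flag decorations}
\author{Claude}
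\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Cristancho: up to a twist by a character, a toric or tropical vector bundle on a complete fan with trivial Chern class and affinely independent Chern roots is pulled back from a coarsening of the permutohedral fan. We read off each maximal cone of the coarsening from the fixed sets of a self-map of the Boolean lattice. Submodularity of the matroid rank function then shows both that these cones form a fan and that the original fan maps to it. The argument has no case analysis and does not use the classification of coarsenings of the permutohedral fan.
\end{abstract}
\maketitle

\section{Introduction}

Klyachko~\cite{Kly} classified the torus equivariant vector bundles on a toric variety, or \emph{toric vector bundles}, by compatible filtrations of a vector space. Kaveh and Manon~\cite{KM23} assembled these filtrations into one piecewise linear (PL) map on the fan. Even with such explicit descriptions, it is hard to decide whether a given complete toric variety carries a nontrivial toric vector bundle. One way to rule bundles out is to show that they would force the variety to map onto a member of a finite list of varieties. This note simplifies the proof of a theorem of that kind.

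\subsection{Bundles with trivial Chern class}
A bundle has \emph{trivial Chern class} if its total equivariant Chern class, which in general is only piecewise polynomial, is a polynomial. Payne~\cite{Payne} analyzed such bundles in rank at most three on the way to constructing complete toric threefolds whose toric vector bundles of those ranks are all trivial. Cristancho~\cite{Cri} recently treated every rank, assuming that the Chern roots are affinely independent. That result holds also for \emph{tropical bundles}~\cite{KM24,KhM}, in which a matroid takes the place of the vector space. We write $\Sigma_r$ for the permutohedral fan in $\R^r/\R\one$, and our fans may have a lineality space.

\begin{theorem}[{Tropical bundle version, \cite[Thm.~1.1]{Cri}}]\label{thm:tropical}
Let $\Delta$ be a complete fan in $N_\R$, and let $\Phi:|\Delta|\to\Berg(\Mat)$ be the PL map of a rank $r$ tropical bundle $\mathfrak{E}$ whose Chern class is trivial and whose Chern roots $u_1,\dots,u_r$ are affinely independent. Put $U=(u_1,\dots,u_r):N_\R\to\R^r/\R\one$. One can find
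\begin{enumerate}
\item a complete fan $\Xi$ coarsening $\Sigma_r$,
\item a rank $r$ tropical bundle $\mathfrak{F}$ on $\Xi$, with PL map $\Psi:|\Xi|\to\Berg(\Mat)$, and
\item a character $u\in M$,
\end{enumerate}
for which $U:\Delta\to\Xi$ is a surjective morphism of fans and $\Phi\otimes u=\Psi\circ U$. Thus $\mathfrak{E}\otimes\mathfrak{O}(u)\cong U^*\mathfrak{F}$.
\end{theorem}

Our purpose is to give a simpler proof of Theorem~\ref{thm:tropical}. Its two companion statements follow as well.

\begin{corollary}[{\cite[Cor.~1.2]{Cri}}]\label{cor:trivial}
The fan $\Xi$ constructed below consists of a single linear space exactly when $\mathfrak{E}$ is trivial.
\end{corollary}

\begin{theorem}[{Vector bundle version, \cite[Thm.~1.3]{Cri}}]\label{thm:vector}
Let $X_\Delta$ be a complete toric variety, and let $\mathcal{E}$ be a rank $r$ toric vector bundle on it whose Chern class is trivial and whose Chern roots are affinely independent. Define $U$ as above. One can find a complete fan $\Xi$ coarsening $\Sigma_r$, a rank $r$ toric vector bundle $\mathcal{F}$ on $X_\Xi$ and a character $u\in M$ for which $U$ induces a surjective toric morphism $\pi_U:X_\Delta\to X_\Xi$ and $\mathcal{E}\otimes\mathcal{O}(\operatorname{div}\chi^u)\cong\pi_U^*\mathcal{F}$ equivariantly.
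\end{theorem}

We refer to~\cite{Cri} for applications, and for an example showing that the independence hypothesis cannot simply be dropped.

\subsection{Flag decorations and their fixed sets}
As in~\cite{Cri}, we encode the bundle by a \emph{flag decoration}, an inclusion preserving assignment of a flat $F(S)$ of rank $|S|$ to each subset $S$ of $[r]=\{1,\dots,r\}$. The difficulty lies in passing from $F$ to a fan.

Cristancho does this by deleting walls from $\Sigma_r$. To see that a fan remains, one checks conditions on the square and hexagonal faces of the permutohedron and applies the characterization of coarsenings of $\Sigma_r$ by Morton, Pachter, Shiu, Sturmfels and Wienand~\cite{MPSSW}, whose proof uses Tits's solution of the word problem for the symmetric group. A further argument then produces one basis for each merged cone.

We write down the maximal cones directly. Recording the position of $F(S)$ relative to one complete flag of the decoration gives a map $S\mapsto J(S)$ on subsets of $[r]$ that preserves inclusion and cardinality. The fixed sets of any such map are closed under union and intersection. They therefore describe a convex cone, and they also supply its basis (Proposition~\ref{prop:cone}). By submodularity of rank, this cone meets every cone that admits a basis in a face of the latter (Proposition~\ref{prop:face}). That one statement gives both the fan axiom for $\Xi$ and the morphism $\Delta\to\Xi$. The proof of Theorem~\ref{thm:tropical} takes for granted only the first properties of matroids and polyhedral cones.

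Several ingredients are borrowed. The passage from bundles to decorations is due to Payne~\cite[Prop.~4.8]{Payne} and Cristancho~\cite[Lem.~4.1]{Cri}, and the idea of choosing basis elements in the flats of principal order ideals appears in~\cite[Prop.~3.5]{Cri}. The position of a flat relative to a flag comes from the Jordan--H\"older permutation in a semimodular lattice~\cite{Abels,Her}; for subspaces it is the retraction of a building onto an apartment~\cite{AB}. We also use Birkhoff's description of rings of sets~\cite{Bir} and the Lov\'asz extension~\cite{Edm,Lov}. We prove what we need of each.

\subsection{Organization}
Section~\ref{sec:setup} fixes notation. Section~\ref{sec:decorations} constructs the fan of a flag decoration and contains the new argument. Section~\ref{sec:proofs} deduces the three statements above.

\section{Bundles, matroids and cones}\label{sec:setup}

Our conventions agree with those of~\cite{Cri,KM24}. Throughout, $N$ and $M$ are dual lattices, and $\R^r/\R\one$ carries the lattice $\mathbb{Z}^r/\mathbb{Z}\one$. For a real vector $z$ and $t\in\R$, let $z^{\geq t}$ be the set of indices $a$ with $z_a\geq t$. We set $[0]=\varnothing$.

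\subsection{The Bergman fan}
Let $\Mat$ be a loopless matroid of rank $r$ on $\mathrm{E}$, with rank function $\rk$, closure $\cl$ and join $G\vee H=\cl(G\cup H)$. A point $z\in\R^{\mathrm{E}}$ lies in the \emph{Bergman fan} $\Berg(\Mat)$ when all the sets $z^{\geq t}$ are flats.

Bases are always ordered. For a basis $B=(b_1,\dots,b_r)$ and $S\subseteq[r]$, write $B(S)=\{b_i\mid i\in S\}$. The apartment of $B$ is parametrized by the map $\phi_B:\R^r\to\Berg(\Mat)$ with $\phi_B(y)_a=\min\{y_i\mid i\in S_a\}$, where $S_a$ is the smallest set such that $a\in\cl B(S_a)$. Equivalently,
\begin{equation}\label{eq:apartment}
\phi_B(y)^{\geq t}=\cl B(y^{\geq t})\qquad\text{for all }t\in\R.
\end{equation}

\subsection{Tropical and toric bundles}\label{ssec:bundles}
A \emph{tropical bundle} on a fan $\Delta$ is a map $\Phi:|\Delta|\to\Berg(\Mat)$ that on each cone $\delta$ has the form $\phi_{B_\delta}\circ T_\delta$, with $B_\delta$ a basis and $T_\delta=(m_1,\dots,m_r)\in M^r$. It is \emph{trivial} if one such formula holds on all of $|\Delta|$. Pullback is composition, and the twist $\Phi\otimes u$ by a character $u$ replaces each $T_\delta$ by $T_\delta+u\one$.

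For a basis $B$ of a vector space $V$ and $y\in\R^r$, let $\tilde\phi_B(y)$ be the valuation on $V$ given by $\sum c_ib_i\mapsto\min\{y_i\mid c_i\neq0\}$. Klyachko's classification, in the form~\cite[Thm.~2.7]{KM24}, identifies toric vector bundles on $X_\Delta$ having fiber $V$ over the identity with maps $\tilde\Phi$ on $|\Delta|$ that have the form $\tilde\phi_{B_\delta}\circ T_\delta$ on each cone. On the affine chart of $\delta$, the bundle is freely generated by the sections $\chi^{-m_i}\otimes b_i$, so pullbacks and twists are described as before. The same recipe applies when $\Delta$ has a lineality space; then $X_\Delta$ is the variety of the quotient fan, acted on by the torus of $N$.

If $\Mat$ is the matroid of a finite spanning set of nonzero vectors in $V$, let $L(z)$, for $z\in\Berg(\Mat)$, be the valuation that is at least $t$ precisely on the span of $z^{\geq t}$. The map $L$ is injective because a flat is determined by its span, and $L\circ\phi_B=\tilde\phi_B$ by~\eqref{eq:apartment}.

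\subsection{Chern roots}
In both settings, the total equivariant Chern class equals $\prod_i(1+m_i)$ on $\delta$. Suppose that $\Delta$ is complete and that this class is a polynomial. By unique factorization, all maximal cones then have the same multiset of characters $u_1,\dots,u_r$, the \emph{Chern roots}. Reordering the bases $B_\delta$, we may take every $T_\delta$ equal to $T=(u_1,\dots,u_r):N_\R\to\R^r$.

\subsection{The permutohedral fan}
Call $S\subseteq[r]$ an \emph{upper set} of $y\in\R^r/\R\one$ if $y_i>y_j$ whenever $i\in S$ and $j\notin S$. The upper sets are the sets $y^{\geq t}$, for any lift of $y$ to $\R^r$. They form a flag, and
\begin{equation}\label{eq:expansion}
y=\sum_{S\text{ upper set of }y}c_S\,e_S\qquad\text{with all }c_S>0,
\end{equation}
where $e_S$ is the class of the indicator vector of $S$. The coefficients are unique, apart from those of $e_\varnothing=e_{[r]}=0$. The maximal cones of $\Sigma_r$, or \emph{chambers}, are indexed by the complete flags $\W$ of subsets of $[r]$. The chamber $C(\W)$ consists of the points whose upper sets all belong to $\W$.

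Given a function $g$ on subsets of $[r]$ with $g(\varnothing)=g([r])=0$, its \emph{Lov\'asz extension} is $\hat g(y)=\sum c_S\,g(S)$, with the sum as in~\eqref{eq:expansion}. The next lemma is classical~\cite{Edm,Lov}.

\begin{lemma}\label{lem:lovasz}
If $g$ is supermodular, that is, $g(S\cup S')+g(S\cap S')\geq g(S)+g(S')$ for all $S,S'$, then $\hat g(y+z)\geq\hat g(y)+\hat g(z)$ for all $y,z$.
\end{lemma}
\begin{proof}
Relabel so that the upper sets of $y+z$ have the form $[k]$. Consider the linear form $\ell(x)=\sum_i\big(g([i])-g([i-1])\big)x_i$ on $\R^r/\R\one$. For $i\in S$, supermodularity gives $g([i])-g([i-1])\geq g(S\cap[i])-g(S\cap[i-1])$. Summing over $i\in S$ yields $\ell(e_S)\geq g(S)$, with equality for $S=[k]$. Hence $\hat g(y+z)=\ell(y)+\ell(z)\geq\hat g(y)+\hat g(z)$.
\end{proof}

Finally, recall that a convex subcone $K'$ of a polyhedral cone $K$ is a face if and only if $y,z\in K$ and $y+z\in K'$ imply $y,z\in K'$. Recall also that finitely many polyhedral cones that meet pairwise in common faces form, together with their faces, a fan.

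\section{The fan of a flag decoration}\label{sec:decorations}

\begin{definition}
A \emph{flag decoration} is an inclusion preserving map $F$ from subsets of $[r]$ to flats of $\Mat$ with $\rk F(S)=|S|$ for all $S$. A polyhedral cone $K\subseteq\R^r/\R\one$ is \emph{adapted to} a basis $B$ if
\[
F(S)=\cl B(S)\qquad\text{for every upper set $S$ of every point of $K$}.
\]
We call $K$ \emph{adapted} if it is adapted to some basis.
\end{definition}

Applying $F$ to each member of a flag recovers the flag decorations of~\cite[Def.~3.1]{Cri}. This section proves the following.

\begin{theorem}\label{thm:fan}
For every flag decoration $F$ there is a complete fan $\Xi(F)$ coarsening $\Sigma_r$ such that a polyhedral cone is adapted if and only if it lies in a cone of $\Xi(F)$.
\end{theorem}

\subsection{Fixed sets}
Fix a complete flag $\W$ of subsets of $[r]$. Until the proof of Theorem~\ref{thm:fan}, we relabel so that $\W$ is $[0]\subset[1]\subset\dots\subset[r]$, and we write $F_k=F([k])$. Define
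\[
J(S)=\{k\in[r]\mid F_k\subseteq F(S)\vee F_{k-1}\},
\]
and say that $S$ is \emph{fixed} if $J(S)=S$.

\begin{lemma}\label{lem:fixed}
For all $S\subseteq[r]$ and $0\leq k\leq r$,
\begin{equation}\label{eq:rank}
\rk\big(F(S)\vee F_k\big)=|J(S)\cup[k]|.
\end{equation}
Each $[k]$ is fixed, and unions and intersections of fixed sets are fixed.
\end{lemma}
\begin{proof}
Both sides of~\eqref{eq:rank} equal $r$ when $k=r$. In passing from $k$ to $k-1$, both stay the same if $k\in J(S)$. Otherwise both drop by one, since $F_k$ is spanned by $F_{k-1}$ and one more element. This proves~\eqref{eq:rank}.

The case $k=0$ reads $|J(S)|=|S|$, so $S$ is fixed as soon as one of $S$ and $J(S)$ contains the other. Clearly $J([k])\supseteq[k]$. Since $J$ preserves inclusion, fixed sets $S,S'$ satisfy $J(S\cup S')\supseteq S\cup S'$ and $J(S\cap S')\subseteq S\cap S'$.
\end{proof}

\subsection{The cone of a flag}
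Set
\[
\xi(\W)=\{y\in\R^r/\R\one\mid\text{every upper set of $y$ is fixed}\}.
\]
By Lemma~\ref{lem:fixed}, it contains the chamber $C(\W)$.

\begin{proposition}\label{prop:cone}
The set $\xi(\W)$ is an adapted rational polyhedral cone.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:fixed} there is a smallest fixed set $D_i$ containing $i$, and $D_i\subseteq[i]$. A set $S$ is fixed if and only if $D_i\subseteq S$ for all $i\in S$, since in that case $S$ is the union of these $D_i$. Therefore
\[
\xi(\W)=\{y\mid y_j\geq y_i\text{ for all $i\in[r]$ and }j\in D_i\},
\]
which is a rational polyhedral cone.

Since $i\in J(D_i)$, we have $F_i\subseteq F(D_i)\vee F_{i-1}$, so we can choose $b_i\in F(D_i)\setminus F_{i-1}$. Then $b_i\in F_i\setminus F_{i-1}$, and so $B=(b_1,\dots,b_r)$ is a basis. If $S$ is fixed, then $b_i\in F(D_i)\subseteq F(S)$ for all $i\in S$. Comparing ranks gives $F(S)=\cl B(S)$.
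\end{proof}

\begin{proposition}\label{prop:face}
If $K$ is an adapted cone, then $K\cap\xi(\W)$ is a face of $K$.
\end{proposition}
\begin{proof}
Let $K$ be adapted to $B$, and put
\[
g(S)=\sum_{k=0}^r\Big(|S\cup[k]|-\rk\big(B(S)\cup F_k\big)\Big).
\]
This function vanishes at $\varnothing$ and $[r]$, and it is supermodular because rank is submodular.

Let $S$ be an upper set of a point of $K$. Then $B(S)\cup F_k$ spans $F(S)\vee F_k$, which is contained in $F(S\cup[k])$. So every term of $g(S)$ is nonnegative. By~\eqref{eq:rank}, the terms all vanish exactly when $|S\cup[k]|=|J(S)\cup[k]|$ for all $k$, that is, when $S=J(S)$. Consequently $\hat g\geq0$ on $K$, and the zero set of $\hat g$ in $K$ is the convex cone $K\cap\xi(\W)$.

If $y,z\in K$ and $\hat g(y+z)=0$, then Lemma~\ref{lem:lovasz} forces $\hat g(y)=\hat g(z)=0$. Hence this zero set is a face.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fan}]
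Let $\W$ run over all complete flags. The cones $\xi(\W)$ are adapted by Proposition~\ref{prop:cone}, so by Proposition~\ref{prop:face} any two of them meet in a face of each. Together with their faces they form a fan $\Xi(F)$. It is complete and coarsens $\Sigma_r$ because $\xi(\W)\supseteq C(\W)$.

A cone contained in some $\xi(\W)$ is adapted. Conversely, let $K$ be adapted, and choose $\W$ so that $\xi(\W)$ contains a relative interior point of $K$. The face $K\cap\xi(\W)$ contains that point, so it is all of $K$.
\end{proof}

\begin{example}
Let $\Mat$ be the uniform matroid of rank $3$ on $\{p,a_1,a_2,a_3\}$. Omitting braces, put $F(i)=p$ and $F(ij)=pa_k$ whenever $\{i,j,k\}=[3]$. For the flag $\varnothing\subset1\subset12\subset123$, the map $J$ sends every singleton to $1$, fixes $12$, and sends both $13$ and $23$ to $13$. Hence $(D_1,D_2,D_3)=(1,12,13)$. The resulting cone is $\{y_1\geq y_2,\ y_1\geq y_3\}$, with basis $(p,a_3,a_2)$. By symmetry, $\Xi(F)$ is the fan of $\mathbb{P}^2$.
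\end{example}

\begin{remark}
The union of two adjacent chambers is convex. By Theorem~\ref{thm:fan}, they lie in the same cone of $\Xi(F)$ exactly when they are adapted to a common basis. This is the rule by which walls are deleted in~\cite{Cri}. The two constructions therefore give the same fan, and Theorem~\ref{thm:fan} reproves~\cite[Thm.~3.3 and Prop.~3.5]{Cri}.
\end{remark}

\section{Descent of bundles with trivial Chern class}\label{sec:proofs}

\subsection{The decoration of a tropical bundle}
Let $\mathfrak{E}$ be as in Theorem~\ref{thm:tropical}, so that $\Phi|_\delta=\phi_{B_\delta}\circ T$ for all $\delta\in\Delta$. The characters $u_i-u_r$ with $i<r$ are linearly independent, so $U$ is surjective.

\begin{lemma}\label{lem:decoration}
There is a flag decoration $F$, depending only on $\Phi$ and $T$, such that $U(\delta)$ is adapted to $B_\delta$ for every $\delta\in\Delta$.
\end{lemma}
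\begin{proof}
For $S\subseteq[r]$, let $O_S$ be the set of $x\in N_\R$ such that $S$ is an upper set of $U(x)$. It is convex, and it is nonempty because $U$ is surjective. Given $x\in O_S$, choose $t$ with $S=T(x)^{\geq t}$. By~\eqref{eq:apartment}, every cone $\delta$ containing $x$ satisfies
\[
\cl B_\delta(S)=\Phi(x)^{\geq t}.
\]
Thus two cones that meet inside $O_S$ give the same flat $\cl B_\delta(S)$. The sets $\delta\cap O_S$ form a finite closed cover of the connected space $O_S$, so all cones meeting $O_S$ give the same flat. Call it $F(S)$. It has rank $|S|$, and the displayed formula expresses it in terms of $\Phi$ and $T$.

If $S\subseteq S'$, choose $x$ with $U(x)=e_S+e_{S'}$ and a cone $\delta$ containing $x$. Then $x\in O_S\cap O_{S'}$, so $F(S)=\cl B_\delta(S)\subseteq\cl B_\delta(S')=F(S')$. Hence $F$ is a flag decoration, and each $U(\delta)$ is adapted to $B_\delta$ by construction.
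\end{proof}

\subsection{Proofs of the main statements}

\begin{proof}[Proof of Theorem~\ref{thm:tropical}]
Take $F$ from Lemma~\ref{lem:decoration} and let $\Xi=\Xi(F)$. Each $U(\delta)$ is adapted, so it lies in a cone of $\Xi$ by Theorem~\ref{thm:fan}. Thus $U:\Delta\to\Xi$ is a surjective morphism of fans.

Let $u=-u_r$, and let $s:\R^r/\R\one\to\R^r$ be the integral linear map $s(y)=y-y_r\one$, so that $s\circ U=T+u\one$. If $y$ lies in a cone adapted to $B$, put $\Psi(y)=\phi_B(s(y))$. By~\eqref{eq:apartment},
\[
\Psi(y)^{\geq t}=F\big(s(y)^{\geq t}\big)\qquad\text{for all }t,
\]
so $\Psi(y)$ depends on neither the cone nor the basis. Every cone of $\Xi$ is adapted, so $\Psi$ defines a rank $r$ tropical bundle $\mathfrak{F}$ on $\Xi$. Finally, for $x\in\delta$,
\[
\Psi(U(x))=\phi_{B_\delta}\big(T(x)+u(x)\one\big)=(\Phi\otimes u)(x).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:trivial}]
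If $\mathfrak{E}$ is trivial, we may take all the $B_\delta$ equal. Then the whole space $\R^r/\R\one$ is adapted, so it is the only cone of $\Xi$. Conversely, if the whole space is a cone of $\Xi$, then $\Psi=\phi_B\circ s$ for a single basis $B$, and hence $\Phi=\phi_B\circ T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vector}]
Write the PL map of $\mathcal{E}$ as $\tilde\Phi|_\delta=\tilde\phi_{B_\delta}\circ T$. Let $\Mat$ be the matroid of the finitely many vectors that occur in the bases $B_\delta$, and let $L$ be as in Section~\ref{ssec:bundles}. Since $L$ is injective, the maps $\phi_{B_\delta}\circ T$ glue to a tropical bundle $\Phi$ with $L\circ\Phi=\tilde\Phi$ and the same Chern roots. Apply Theorem~\ref{thm:tropical} to obtain $\Xi$, $\Psi$ and $u$.

On each cone of $\Xi$ the map $L\circ\Psi$ has the form $\tilde\phi_B\circ s$, so it defines a toric vector bundle $\mathcal{F}$ on $X_\Xi$. The equality $L\circ\Psi\circ U=\tilde\Phi\otimes u$ gives the equivariant isomorphism $\pi_U^*\mathcal{F}\cong\mathcal{E}\otimes\mathcal{O}(\operatorname{div}\chi^u)$. The morphism $\pi_U$ is dominant because $U$ is surjective, and its image is closed because $X_\Delta$ is complete. Hence it is surjective.
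\end{proof}

\end{document}
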